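\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\diag}{diag}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\Fun{{\mathbb F_1}}\def\Funsq{{\mathbb F_{1^2}}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}\def\cZ{{\mathcal Z}}
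\def\fp{{\mathfrak p}}\def\fe{{\mathfrak e}}
\def\rk{{\textup{rk}}}\def\inv{{\textup{inv}}}
\def\TSch{\textup{Sch}_{\mathcal T}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\bf Tits-Weyl models from the normalizer of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and uniform proof of Lorscheid's theorem that the classical and the adjoint Chevalley groups have Tits-Weyl models defined by linear representations. It applies to all split reductive groups and to their parabolic and Levi subgroups. We show that the rank space is given by the units of the semirings that the matrix entries generate on the components of the normalizer of a maximal torus. The group law then descends because homomorphisms preserve units. We also recover Lorscheid's particular models, and show that the one for $\SL_n$ requires a correction to its definition.
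\end{abstract}

\section*{Introduction}

Tits suggested in \cite{Tits} that a Weyl group is what remains of a Chevalley group over a field with one element. After the approaches of \cite{CC} and \cite{L0}, Lorscheid gave this idea the following form in \cite{L2}. A linear representation of a group scheme $\cG$ defines a blue scheme $G$. This is a \emph{Tits-Weyl model} if, roughly, the group law descends both to the semiring scheme $G^+$ and to the rank space $G^\rk$, and if the points of $G^\rk$ form the Weyl group.

The main theorem of \cite{L2} provides such models for $\SL_n$, $\GL_n$, $\Sp_{2n}$, $\SO_n$, $\OO_{2n}$ and all adjoint groups, with consequences for parabolic and Levi subgroups. Its proof has three stages: a computation for $\SL_n$, a transfer to certain subgroups by repeated use of a ``cube lemma'', and a separate analysis of adjoint groups in a Chevalley basis. The surveys \cite{L3} and \cite[Thm.\ 3.8]{L4} state the theorem for all split reductive groups and attribute this extension to an unpublished idea of Reineke.

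\subsubsection*{The idea}

On the diagonal torus of $\SL_2$, the non-zero matrix entries are $\lambda$ and $\lambda^{-1}$, and they generate the semiring $\N[\lambda^{\pm1}]$. On the other component of the normalizer they are $\lambda$ and $-\lambda^{-1}$, and they generate $\Z[\lambda^{\pm1}]$. The units of these semirings, together with $0$, are the blue fields $\Fun[\lambda^{\pm1}]$ and $\Funsq[\lambda^{\pm1}]$ that make up the rank space.

We prove that this description holds in general. Consequently, a morphism that is defined over $\N$ and respects the normalizers induces a morphism of rank spaces. This replaces all three stages above.

\subsubsection*{Results}

Let $\cG$ be a smooth affine group scheme over $\Z$ and $T\subset\cG$ a split torus with normalizer $N$. We call $(\cG,T)$ a \emph{split pair} if $T$ is its own centralizer and $N$ is the disjoint union of finitely many cosets $nT$ with $n\in\cG(\Z)$. All split reductive groups give split pairs, and so does $\OO_{2n}$.

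\begin{thmA}
If $(\cG,T)$ is a split pair, then $\cG$ has a faithful linear representation whose $\Fun$-model is a Tits-Weyl model of $\cG$ with canonical torus $T$. The group law descends to this model in only one way.
\end{thmA}

The $\Fun$-model meant here is the one defined in \cite[\S4.1]{L2}, in which one imposes all additive relations between monomials in the matrix entries that hold on $\cG$. We call it the \emph{full model}. For the groups of \cite{L2}, the representation in Theorem A can be taken to be a multiple of the one used there. The second theorem concerns those representations themselves.

\begin{thmB}
Matrix multiplication makes the following into Tits-Weyl models:
\begin{enumerate}
\item the full models of the standard representations of $\SO_n$ and $\OO_{2n}$, of the action of $\PGL_n$ on $\Mat_n$, and of the adjoint representation of any adjoint Chevalley group in a Chevalley basis;
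\item the models of $\SL_n$, $\GL_n$ and $\Sp_{2n}$ presented by their usual equations.
\end{enumerate}
\end{thmB}

\subsubsection*{Remarks on earlier work}

The distinction in Theorem B is necessary. In \cite[\S4.1]{L2}, the model of $\SL_n$ is introduced as the full model, but it is afterwards described by the determinant equation alone. These are different objects: we show that matrix multiplication is not defined on the full model if $n\geq10$. The reason is that a tensor product of cancellative semirings need not be cancellative, a point that also affects the applications of the cube lemma in \cite{L2}. Our proof establishes cancellativity where it is needed. We make no claim about the full models of the other representations in (ii).

We take only definitions from \cite{L2}, and none of its results. The dimension count in Proposition \ref{prop:rank} is, however, Lorscheid's argument from the proof of \cite[Thm.\ 4.7]{L2}. The existence statement for all split reductive groups is due to Lorscheid and Reineke. We have not seen Reineke's argument, and it may overlap with Lemma \ref{lem:exist}. For the determinant, Lemma \ref{lem:stab} follows from the product formula of Reutenauer and Straubing \cite{RS}. Lemma \ref{lem:orth} adapts the classical proof that a non-negative matrix with non-negative inverse is monomial; see \cite{BJ} for related facts on $\GL_n$ over semirings.

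\subsubsection*{Content overview}

Section \ref{sec:background} recalls the definitions. Section \ref{sec:rank} computes the rank space, and Section \ref{sec:monoids} reduces the problem to a statement about semirings. Theorem A is proved in Section \ref{sec:A}. The rest is not needed for it: Section \ref{sec:B} proves Theorem B, Section \ref{sec:sub} treats subgroups, and the appendix contains the example for $\SL_n$.

\section{Background}\label{sec:background}

\subsection{Notations and conventions}

We use the basic language of \cite{L1}. Semirings are commutative, and blueprints are proper and have a zero. Thus a blueprint $B$ is a multiplicative submonoid of a semiring $B^+$ that contains $0$ and generates $B^+$. The coproduct $B\otimes C$ consists of the elements $b\otimes c$ of $B^+\otimes_\N C^+$. We put $B^+_\Z=B^+\otimes_\N\Z$ and write $S(B)$ for the image of $B^+$ in this ring. We need the blueprints
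\[
 B_\inv=\{\pm b\mid b\in B\}\subset B^+_\Z,\qquad \hat B=B_\inv\cap S(B),\qquad B^\star=B^\times\cup\{0\}\subset B,
\]
each with the additive relations of its ambient object. For $X=\Spec B$, the spectra of $B^+$, $B^+_\Z$, $B_\inv$ and $\hat B$ are written $X^+$, $X^+_\Z$, $X_\inv$ and $\hat X$. Further $X^\star=\Spec(\Gamma X)^\star$, where $\Gamma$ denotes global sections.

A homomorphism $g$ from $B^+_\Z$ to a domain defines the prime ideal $\fp_g=\{b\in B\mid g(b)=0\}$. This describes the continuous map $X^+_\Z\to X$. The reduced closure of $\fp\in X$ is $\overline\fp=\Spec B/\fp$, and $\overline\fp^+_\Z=\Spec B^+_\Z/(\fp)$.

\subsection{The Tits category}

The following definitions are those of \cite[\S\S2--3]{L2}, specialized to affine $X$. A point $\fp$ is \emph{pseudo-Hopf} if
\begin{itemize}
\item for almost all primes $\ell$, we have $\fp=\fp_g$ for some $g$ with values in a field of characteristic $\ell$;
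\item $\overline\fp^+_\Z$ is flat over $\Z$; and
\item $\overline\fp_\inv$ is generated by its units, i.e.\ $\overline\fp_\inv\to(\overline\fp_\inv)^\star$ becomes an isomorphism under $(-)^+$.
\end{itemize}
Its \emph{rank} is $\dim\overline\fp^+_\Q$. Let $\cZ(X)$ be the set of pseudo-Hopf points whose rank is minimal among the pseudo-Hopf points of their connected component. The \emph{rank space} is
\[
 X^\rk=\coprod_{\fp\in\cZ(X)}\bigl(\hat{\overline\fp}\bigr)^\star .
\]
Its base extension $X^{\rk,+}_\Z=\coprod\overline\fp^+_\Z$ has an evident morphism $\rho_X$ to $X^+_\Z$.

A \emph{Tits morphism} $X\to Y$ is a pair of morphisms $\varphi^\rk:X^\rk\to Y^\rk$ and $\varphi^+:X^+\to Y^+$ with $\rho_Y\circ\varphi^{\rk,+}_\Z=\varphi^+_\Z\circ\rho_X$. Blue schemes and Tits morphisms form the category $\TSch$. The underlying set of $X^\rk$ is denoted by $\cW(X)$.

Let $G$ be a monoid in $\TSch$ whose base extension $G^+_\Z$ is the group scheme $\cG$. Let $\fe$ be the component of the identity in $G^\rk$. The maximal torus $T$ of $\fe^+_\Z$ is the \emph{canonical torus}. One calls $G$ a \emph{Tits-Weyl model} if $T$ is a maximal torus of $\cG$ and $\rho_G$ induces an isomorphism from $G^{\rk,+}_\Z/\fe^+_\Z$ to the quotient of the normalizer of $T$ by its centralizer.

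\subsection{Group schemes}

Besides the conjugacy of maximal tori over an algebraically closed field, we use three standard facts on smooth affine group schemes $\cG$ over $\Z$.
\begin{itemize}
\item[(G1)] A split reductive group with a split maximal torus is a split pair \cite[\S5.1]{Conrad}.
\item[(G2)] The normalizer of a torus in $\cG$ is a smooth closed subgroup \cite[Prop.\ 2.1.2]{Conrad}.
\item[(G3)] Every element of $\Z[\cG]$ lies in a subrepresentation that is free of finite rank, and $\cG$ has a closed embedding into some $\GL_m$ (\cite[\S1.5]{Serre}, \cite[VI$_{\rm B}$, 13.2]{SGA3}).
\end{itemize}
The smooth group $\OO_{2n}$ of the form $\sum_{i\leq n}y_iy_{2n+1-i}$ also gives a split pair. Its diagonal subgroup $T$ has pairwise distinct weights, so $T$ is its own centralizer, and the cosets in $N$ are represented by the permutation matrices that preserve the form.

From now on $(\cG,T)$ is a split pair and $R=\Z[\cG]$. The character group $\Lambda\simeq\Z^r$ of $T$ is written multiplicatively. For $w\in W=N(\Z)/T(\Z)$ we fix a representative $n_w$, with $n_1=1$, and we identify $\Z[n_wT]$ with $\Z[\Lambda]$ through $t\mapsto n_wt$. Since $T$ is its own centralizer, it is a maximal torus and $W$ acts faithfully on $\Lambda$.

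\section{The rank space}\label{sec:rank}

\subsection{Blueprints of monomials}

A \emph{monomial} of $\Z[\Lambda]$ is an element $c\lambda$ with $c\in\Z$ and $\lambda\in\Lambda$.

\begin{lemma}\label{lem:mono}
Let $C$ be a blueprint with $C^+_\Z=\Z[\Lambda]$. Suppose that the image of $C$ consists of monomials and contains $\lambda$ or $-\lambda$ for every $\lambda\in\Lambda$. Put $S=S(C)$ and $Z=\Spec C$.
\begin{enumerate}
\item Either $S=\Z[\Lambda]$, or $S=\bigoplus_\lambda\N\, s(\lambda)\lambda$ for a character $s:\Lambda\to\{\pm1\}$. Accordingly, $S^\star$ is isomorphic to $\Funsq[\Lambda]$ or to $\Fun[\Lambda]$.
\item $Z_\inv$ is generated by its units, and $\hat Z^\star=\Spec S^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ contains a negative integer, then it contains $-1$, and $S=\Z[\Lambda]$. Otherwise choose signs with $s(\lambda)\lambda\in S$. If $c\lambda\in S$, then the integer $c\,s(\lambda^{-1})$ lies in $S$ and is therefore non-negative. So the non-zero multiples of $\lambda$ in $S$ all have the same sign. This makes $s$ multiplicative and proves (i).

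The units of $\Z[\Lambda]$ are the elements $\pm\lambda$, and they all lie in $C_\inv$. Hence $C_\inv$ is generated by its units, and $S^\star\subset\hat C\subset S$. The latter gives $\hat C^\star=S^\star$.

It remains to see that passing to global sections changes nothing. The blueprint $\Gamma Z$ has spectrum $Z$, hence the same ring $\Z[\Lambda]$. Near the image of the generic point of $\Spec\Z[\Lambda]$, a section is a quotient of two elements of $C$. Its image in $\Z[\Lambda]$ is thus a quotient of two monomials of $S$, and by (i) it is a monomial of $S$. So $\Gamma Z$ satisfies the hypotheses, with the same $S$. The same argument applies to the subblueprints $\hat C$ and $C_\inv$ of the domain $\Z[\Lambda]$, whose global sections are again subblueprints of $\Z[\Lambda]$.
\end{proof}

\subsection{Models of adapted embeddings}

Consider a closed embedding $\cG\subset\SL_n$ under which $T$ is diagonal, with weights $\lambda_1,\dotsc,\lambda_n$. Subgroups of $\GL_m$ are placed in $\SL_{m+1}$ by $g\mapsto\diag(g,\det g^{-1})$, as in \cite{L2}. The $\lambda_j$ generate the group $\Lambda$ and have product $1$, so they generate $\Lambda$ as a monoid.

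\begin{df}
The embedding is \emph{adapted} if, for every $w\in W$, the monoid $\Lambda$ is generated by those $\lambda_j$ for which the $j$-th column of $n_w$ contains an entry $\pm1$.
\end{df}

\begin{ex}\label{ex:adapted}
If $\lambda_j$ has multiplicity one, then $n_w$ sends the $j$-th basis vector to a basis vector up to sign. So the embedding is adapted if all weights other than $1$ have multiplicity one. This is the case for every representation in Theorem B.
\end{ex}

Let $\cR$ be a set of equations $P=Q$ with $P,Q\in\N[X_{ij}]$ such that the differences $P-Q$ generate the ideal of $\cG$ in $\Z[X_{ij}]$. Let $B$ be the blueprint with generators $X_{ij}$ and relations $\cR$, so that $B^+_\Z=R$. We call $G=\Spec B$ a \emph{model} of the embedding. The full model is obtained by taking all equations that hold on $\cG$; in this case $B^+\subset R$.

The non-zero elements of $B$ are products of the $X_{ij}$. Hence $G$ is finite, and $\fp_g$ depends only on which entries of the matrix $g$ vanish. We put
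\[
 \fp_w=\fp_{n_w}\qquad\text{and}\qquad S_w=\text{the image of $B^+$ in }\Z[n_wT].
\]

\begin{prop}\label{prop:rank}
Let $G$ be a model of an adapted embedding. Then $\cZ(G)=\{\fp_w\mid w\in W\}$ and
\[
 G^\rk=\coprod_{w\in W}\Spec S_w^\star,
\]
and $\rho_G$ is the inclusion of $N$ in $\cG$.
\end{prop}

\begin{proof}
\emph{The ideal $\fp_w$ cuts out the scheme $n_wT$.} The restriction of $X_{ij}$ to $n_wT$ is the monomial $(n_w)_{ij}\lambda_j$, so $\fp_w$ vanishes on $n_wT$. Conversely, let $g$ be a point of $\cG$, with values in any ring, at which $\fp_w$ vanishes. For a point $t$ of $T$, put $t'=n_wtn_w^{-1}$. If $(n_w)_{ij}=0$, then $g_{ij}=0$. Otherwise the identity $n_wt=t'n_w$, read in the domain $\Z[\Lambda]$, shows that the characters $\lambda_j(t)$ and $\lambda_i(t')$ agree. Hence $gt=t'g$. So $n_w^{-1}g$ centralizes $T$ and lies in $T$.

\emph{The point $\fp_w$ is pseudo-Hopf of rank $r$.} We have just seen that $(B/\fp_w)^+_\Z=\Z[\Lambda]$, which is flat. Since the embedding is adapted, Lemma \ref{lem:mono} applies to $B/\fp_w$, with $S=S_w$. Finally, for almost all $\ell$, the matrix $n_w$ has the same zero entries as its reduction modulo $\ell$.

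\emph{There are no other points in $\cZ(G)$.} Let $\fp$ be pseudo-Hopf. The ring $(B\setminus\fp)^{-1}R/(\fp)$ maps to fields of infinitely many characteristics, so its tensor product with $\Q$ is non-zero. Thus $\fp=\fp_g$ for some $g\in\cG(k)$, where $k$ is algebraically closed of characteristic $0$. All matrices in $T(k)gT(k)$ have the same zero entries as $g$. So $\overline\fp^+_k$ contains this irreducible set, which in turn contains the closed set $gT(k)$ of dimension $r$. Hence $\fp$ has rank at least $r$. If the rank is $r$, then $T(k)g\subset gT(k)$. In this case $g\in n_wT(k)$ for some $w$, and $\fp=\fp_w$.

By the conjugacy of maximal tori under $\cG_k^0(k)$, the connected component of $g$ in $\cG_k$ meets $N(k)$. So the connected component of $\fp$ in $G$ contains some $\fp_w$, and its minimal rank is $r$. This determines $\cZ(G)$. The other claims follow from the first step and Lemma \ref{lem:mono}(ii).
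\end{proof}

\section{Tits monoids}\label{sec:monoids}

In this section, $G=\Spec B$ and $G'=\Spec B'$ are models of adapted embeddings of split pairs $(\cG,T)$ and $(\cG',T')$. The terminal object $\Spec\Fun$ of $\TSch$ is such a model, namely of $\SL_1$.

\begin{lemma}\label{lem:descent}
Let $f:B^+\to B'^+$ be a homomorphism such that the induced morphism $\cG'\to\cG$ maps $N'$ to $N$. Then there is a unique Tits morphism $\varphi:G'\to G$ with $\varphi^+=\Spec f$.
\end{lemma}

\begin{proof}
Each coset $n_{w'}T'$ is connected, so it maps to a single coset $n_wT$. The homomorphism $\Z[n_wT]\to\Z[n_{w'}T']$ is induced by $f$. It therefore maps $S_w$ to $S_{w'}$, and hence $S_w^\star$ to $S_{w'}^\star$. By Proposition \ref{prop:rank}, these maps define a morphism $\varphi^\rk$ with base extension $N'\to N$. There is no other such morphism, since $S_{w'}^\star\subset\Z[n_{w'}T']$.
\end{proof}

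\begin{lemma}\label{lem:product}
The blue scheme $G\times G'=\Spec B\otimes B'$ is a model of an adapted embedding of $(\cG\times\cG',T\times T')$, and it is the product of $G$ and $G'$ in $\TSch$.
\end{lemma}

\begin{proof}
For the first claim, use block diagonal matrices. The semiring $S_{(w,w')}$ is generated by $S_w$ and $S_{w'}$, so Lemma \ref{lem:mono}(i) and $\Funsq\otimes\Funsq=\Funsq$ give $S_{(w,w')}^\star=S_w^\star\otimes S_{w'}^\star$. Thus $(G\times G')^\rk=G^\rk\times G'^\rk$. Also $(G\times G')^+$ is the product of the semiring schemes $G^+$ and $G'^+$. So a pair of Tits morphisms to $G$ and $G'$ determines both components of a morphism to $G\times G'$. These are compatible, because they are so after projecting to $\cG$ and to $\cG'$.
\end{proof}

For a semiring $K$, the set $\Hom(B^+,K)$ consists of the matrices over $K$ that satisfy $\cR$. We call $G$ \emph{multiplicative} if this set is a submonoid of $\Mat_n(K)$ for every $K$. Equivalently, the formulas $X_{ij}\mapsto\sum_kX_{ik}\otimes X_{kj}$ and $X_{ij}\mapsto\delta_{ij}$ define homomorphisms $B^+\to B^+\otimes_\N B^+$ and $B^+\to\N$.

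\begin{thm}\label{thm:criterion}
Let $G$ be a multiplicative model of an adapted embedding. Then matrix multiplication on $G^+$ extends uniquely to a Tits morphism $G\times G\to G$. This makes $G$ a Tits-Weyl model of $\cG$ with canonical torus $T$ and $\cW(G)=W$. The Tits morphisms $\Spec\Fun\to G$ correspond to the permutation matrices in $N(\Z)$.
\end{thm}

\begin{proof}
Since $N$ is a subgroup, Lemmas \ref{lem:descent} and \ref{lem:product} extend the multiplication and the identity of $G^+$ to Tits morphisms. The monoid axioms hold for $G^+$, and so they hold for $G$ by the uniqueness in Lemma \ref{lem:descent}. By Proposition \ref{prop:rank}, $\rho_G$ identifies $G^{\rk,+}_\Z$ with $N$ and $\fe^+_\Z$ with $T$. As $T$ is its own centralizer, $G$ is a Tits-Weyl model.

By Lemma \ref{lem:descent}, a Tits morphism $\Spec\Fun\to G$ is the same as a matrix in $N(\Z)$ with non-negative entries. Such a matrix has finite order, hence a non-negative integral inverse, and so it is a permutation matrix.
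\end{proof}

\section{Tits-Weyl models of Chevalley groups}

\subsection{Existence}\label{sec:A}

\begin{lemma}\label{lem:mult}
Let $G=\Spec B$ be the full model of an adapted embedding. Suppose that $-b\in B^+$ for every $b\in B$ that vanishes on $N$. Then $B^+\otimes_\N B^+\to R\otimes_\Z R$ is injective, and $G$ is multiplicative.
\end{lemma}

\begin{proof}
The ideal $J\subset R$ of $N$ is the product of the pairwise comaximal ideals $(\fp_w)$, so it is generated by elements of $B$. Since $R=B^+-B^+$, the hypothesis gives $J\subset B^+$.

We claim that the image of $B^+$ in $R/J=\prod_w\Z[n_wT]$ is $\prod_wS_w$. Choose $\lambda\in\Lambda$ with trivial stabilizer in $W$. Given $w$, let $b,b'\in B$ restrict to $\pm\lambda$ and $\pm\lambda^{-1}$ on $n_wT$. As a product of matrix entries, $b$ satisfies $b(sgt)=\chi(s)b(g)\lambda(t)$ for $s,t\in T$ and some character $\chi$. If $n\in N(\Z)$ and $b(n)\neq0$, then $\chi(ntn^{-1})=\lambda(t)$, and this determines the coset $nT$. So $(bb')^2$ is $1$ on $n_wT$ and $0$ on the other cosets, which proves the claim.

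Thus $B^+$ is the preimage of $\prod_wS_w$. By Lemma \ref{lem:mono}(i), the group $R/J$ has a basis in which $\prod_wS_w$ is a direct sum of copies of $\Z$ and $\N$. Lifting this basis, we obtain additive decompositions
\[
 B^+=A\oplus F\qquad\text{and}\qquad R=A\oplus(F\otimes_\N\Z),
\]
where $A$ is an abelian group and $F$ is a free $\N$-module. Now $A\otimes_\N A=A\otimes_\Z A$, the monoid $A\otimes_\N F$ is a sum of copies of $A$, and $F\otimes_\N F$ is free. So the map in question is injective, summand by summand. Therefore the comultiplication and the counit of $R$ restrict to $B^+\to B^+\otimes_\N B^+$ and $B^+\to\N$.
\end{proof}

By Example \ref{ex:adapted}, the next lemma is needed only for groups that are not treated in \cite{L2}.

\begin{lemma}\label{lem:exist}
Every split pair has an adapted embedding.
\end{lemma}

\begin{proof}
Let $\cG$ act on $R$ by $(g\cdot f)(x)=f(xg)$. Fix $w\neq1$ and $\lambda\in\Lambda$. Extend to $\cG$ the function that is $0$ on $T$ and $\lambda$ on $n_wT$, and let $f$ be the component of weight $\lambda$ of this extension. Then $f$ and $e=n_w\cdot f$ are weight vectors with $f(1)=0$ and $f(n_w)=e(1)=1$. By (G3), they lie in a subrepresentation $V$ that is free of finite rank. Evaluation at $1$ and $n_w$ maps $f,e$ to a basis of $\Z^2$. So $f,e$ span a direct summand of $V$ and extend to a basis of weight vectors. In this basis, $n_w$ has an entry $1$ in a column of weight $\lambda$.

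Take the direct sum of these $V$, for all $w\neq1$ and all $\lambda$ in a finite set of monoid generators of $\Lambda$. Add a closed embedding from (G3), written in a basis of weight vectors, and then the inverse of the determinant. The result is adapted, since the condition for $w=1$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem A]
Start with an adapted embedding $\cG\subset\SL_n$. Let $d_i$ be the diagonal matrix with $-1$ in position $i$ and $1$ elsewhere. The embedding
\begin{equation}\label{eq:signs}
 g\longmapsto\diag(g,\,d_1gd_1,\,\dotsc,\,d_ngd_n)
\end{equation}
is again adapted, and the negative of each of its off-diagonal entries is also an entry. Let $G=\Spec B$ be its full model. A non-zero $b\in B$ that vanishes at the identity has an off-diagonal factor, so $-b\in B$. By Lemma \ref{lem:mult} and Theorem \ref{thm:criterion}, $G$ is a Tits-Weyl model.

The semiring $B^+\otimes_\N B^+$ and its localizations embed into $R\otimes_\Z R$ and the corresponding localizations. So matrix multiplication is the only descent of the group law to $G^+$, and uniqueness follows from Theorem \ref{thm:criterion}.
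\end{proof}

\subsection{The standard and adjoint representations}\label{sec:B}

For the representations in Theorem B(i), the signs added in \eqref{eq:signs} are unnecessary.

\begin{lemma}\label{lem:orth}
Suppose that the weights $\lambda_i\neq1$ of $\cG\subset\SL_n$ have multiplicity one. Suppose also that $\cG_\Q$ preserves a non-degenerate symmetric bilinear form whose inverse Gram matrix $C$ has non-negative entries, and for which the basis vectors $e_i$ with $\lambda_i=1$ are anisotropic. Then the full model satisfies the hypothesis of Lemma \ref{lem:mult}.
\end{lemma}

\begin{proof}
The set $U=B^+\cap(-B^+)$ is an ideal of $R$. If a sum of elements of $B^+$ lies in $U$, then so does each summand.

Rescale the form so that $C$ is integral. Let $X=(X_{ij})$ and $H=CX^t$. Both matrices have entries in $B^+$, and $XH=C$. Let $\lambda_i\neq1$. By $T$-invariance, $e_i$ is orthogonal to all basis vectors except the one, $e_{i'}$, of weight $\lambda_i^{-1}$. Hence $C_{ji}=0$ for $j\neq i'$, and so
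\[
 X_{jk}H_{ki}\in U\quad\text{for all $k$ and all $j\neq i'$},\qquad\text{while}\qquad\sum_kX_{i'k}H_{ki}=C_{i'i}>0.
\]

Let $A$ be a local $\Q$-algebra and $g\in\cG(A)$ a point at which $U$ vanishes. Then some $H_{ki}(g)$ is a unit, and therefore $g(Ae_k)=Ae_{i'}$. Since $e_{i'}$ is isotropic, so is $e_k$, and $\lambda_k\neq1$. It follows that $g$ permutes the lines $Ae_i$ with $\lambda_i\neq1$. It then preserves the orthogonal complement of their sum, which is the weight space of $1$. So $g$ and $g^{-1}$ conjugate $T_A$ into the diagonal matrices of $\cG_A$. These centralize $T_A$ and thus lie in $T_A$. Hence $g\in N(A)$.

Apply this to the local rings of $(R/U)\otimes\Q$. If $b\in B$ vanishes on $N$, we find that $mb\in U$ for some $m\geq1$, and therefore $b\in U$.
\end{proof}

Next let $y$ be a matrix of variables with $n$ columns. For a semiring $K$, let $\Mat_n(K)$ act on $K[y]$ by $(g\cdot f)(y)=f(yg)$. Write $f\in\Z[y]$ as $f_+-f_-$, where $f_+,f_-\in\N[y]$ have no monomial in common.

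\begin{lemma}\label{lem:stab}
The matrices $g$ with $g\cdot f_++f_-=g\cdot f_-+f_+$ form a submonoid of $\Mat_n(K)$.
\end{lemma}

\begin{proof}
The equation holds if and only if there is an $s_g\in K[y]$ with
\[
 g\cdot f_+=f_++s_g\qquad\text{and}\qquad g\cdot f_-=f_-+s_g.
\]
Indeed, given the equation, take the coefficient of a monomial in $s_g$ from $g\cdot f_+$ if the monomial is absent from $f_+$, and from $g\cdot f_-$ otherwise. The converse is clear. Now put $s_1=0$ and $s_{gh}=s_g+g\cdot s_h$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Example \ref{ex:adapted} and Theorem \ref{thm:criterion}, it suffices to show that the models are multiplicative.

For (i), we use Lemmas \ref{lem:orth} and \ref{lem:mult}. For the orthogonal groups, take the polar form of the split quadratic form; for $\OO_{2n}\subset\SL_{2n+1}$, first add the square of the last coordinate. For $\PGL_n$, take the trace form on $\Mat_n$. These Gram matrices are monomial and non-negative, and the basis vectors of weight $1$ are anisotropic. For an adjoint representation, take the Killing form. It pairs opposite root vectors positively. On the simple coroots it is positive definite with non-positive off-diagonal entries, and such a matrix has a non-negative inverse.

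For (ii), we compare coefficients in Lemma \ref{lem:stab}. The choice $f=\det y$ gives the equation $\det_+g=\det_-g+1$ of $\SL_n$. The equations of $\GL_n$ are those of $\SL_{n+1}$ together with the block diagonal shape, which is preserved by products. The group $\Sp_{2n}$ is defined in $\GL_{2n}$ by
\[
 \sum_{l\leq n}g_{il}\,g_{j,2n+1-l}=\sum_{l>n}g_{il}\,g_{j,2n+1-l}+\delta_{i,2n+1-j}\qquad(i<j).
\]
These are the equations obtained when $f$ is the symplectic pairing of two rows of $y$.
\end{proof}

The last part of Theorem \ref{thm:criterion} also gives the groups of $\Fun$-rational Tits points found in \cite{L2}. For $\SL_n$ and $\GL_n$ we obtain the alternating group. For an adjoint representation we obtain the trivial group, since only $1\in W$ permutes the simple coroots.

\section{Tits-Weyl models of subgroups}\label{sec:sub}

\begin{thm}
Let $G$ be one of the models constructed for Theorem A or Theorem B(i). Then every smooth closed subgroup $\cH$ of $\cG$ that contains $T$ has a Tits-Weyl model that is a closed submonoid of $G$. For the models in Theorem B(ii), the same holds for the parabolic and Levi subgroups that contain $T$.
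\end{thm}

\begin{proof}
The scheme $\cH\cap n_wT$ is stable under $T$, so its ideal in $\Z[\Lambda]$ is graded and hence generated by an integer $m\geq0$. By (G2), the normalizer $\cH\cap N$ is flat, so $m$ is $0$ or $1$. Thus $(\cH,T)$ is a split pair, and the embedding restricted to $\cH$ is adapted.

The shape \eqref{eq:signs} and the hypotheses of Lemma \ref{lem:orth} pass to $\cH$. In these cases its full model $H$ is multiplicative. In the remaining case, $\cH$ is the attracting subgroup or the centralizer of a cocharacter $\gamma$ of $T$ \cite[\S5.2]{Conrad}. It is cut out of $\cG$ by the equations $X_{ij}=0$ for $\langle\lambda_i,\gamma\rangle<\langle\lambda_j,\gamma\rangle$, respectively for $\langle\lambda_i,\gamma\rangle\neq\langle\lambda_j,\gamma\rangle$. These shapes are preserved by products, so adding the equations to $\cR$ gives a multiplicative model $H$.

By Theorem \ref{thm:criterion}, $H$ is a Tits-Weyl model. Its blueprint is a quotient of $B$, and by Lemma \ref{lem:descent} the closed immersion $H\to G$ defines a homomorphism of monoids in $\TSch$.
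\end{proof}

\appendix
\section{The full model of the special linear group}

\begin{prop}
For $n\geq10$, the full model of the standard representation of $\SL_n$ is not multiplicative.
\end{prop}

\begin{proof}
We take $n=10$; for larger $n$, append an identity block. Let $M$ be the commutative monoid with generators $a_1,\dotsc,a_4$ and the relation $a_1+a_3=a_2+a_4$. It is cancellative, so the semiring $K=\N\oplus M$ with $M\cdot M=0$ embeds into a ring. In this ring,
\[
 A=\begin{pmatrix}1&a_1&a_2&a_3&a_4\\1&1&0&0&0\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&1\end{pmatrix}
\]
has determinant $1-a_1+a_2-a_3+a_4=1$. Hence $\diag(A,1)$ and $\diag(1,A)$ satisfy all equations of the full model. So do their images under the first and the second map $K\to L=K\otimes_\N K$, respectively. We show that the product $D=\diag(A\otimes1,1\otimes A)$ of these images does not.

Modulo the variables at the zero entries of $D$, the generic determinant is
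\[
 (u_0-u_1+u_2-u_3+u_4)(v_0-v_1+v_2-v_3+v_4).
\]
Here the $u_i$ and $v_j$ are monomials in the variables of the first and the second block, with $u_0(D)=v_0(D)=1$, and $u_i(D)=a_i\otimes1$ and $v_j(D)=1\otimes a_j$ for $i,j\geq1$. Put
\[
 f=\bigl(u_0(v_2-v_1)+(u_3-u_4)v_0\bigr)\cdot(\det X-1).
\]
Then $f_+=f_-$ is an equation of the full model. Give bidegree $(1,0)$ to the variables at the entries $a_i\otimes1$, bidegree $(0,1)$ to those at the entries $1\otimes a_j$, and bidegree $(0,0)$ to the others. Modulo the same variables as before, the part of $f$ of bidegree $(1,1)$ is
\[
 u_0v_0\bigl((u_2-u_1)(v_2-v_1)+(u_3-u_4)(v_4-v_3)\bigr).
\]
Write $a_{ij}=a_i\otimes a_j$. The components of $f_+(D)$ and $f_-(D)$ in the summand $M\otimes_\N M$ of $L$ are therefore
\[
 a_{11}+a_{22}+a_{34}+a_{43}\qquad\text{and}\qquad a_{12}+a_{21}+a_{33}+a_{44}.
\]
The monoid $M\otimes_\N M$ is presented by the relations $a_{1j}+a_{3j}=a_{2j}+a_{4j}$ and $a_{i1}+a_{i3}=a_{i2}+a_{i4}$. No side of any relation occurs in the first sum, so this sum equals no other word in the generators. Thus $f_+(D)\neq f_-(D)$.
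\end{proof}

The same argument separates the $m$-fold multiples of the two sums for every $m\geq1$. So the inequality persists when we invert the elements of $L$ with non-zero constant term, i.e.\ in a stalk of $\Spec L$. Hence matrix multiplication does not define a morphism $(G\times G)^+\to G^+$ for this model.

\begin{small}
\begin{thebibliography}{99}
\bibitem{BJ} J.~Borger and J.~Jun, \emph{Facets of module theory over semirings}, arXiv:2405.18645.
\bibitem{CC} A.~Connes and C.~Consani, \emph{On the notion of geometry over $\Fun$}, J.\ Algebraic Geom.\ 20 (2011), 525--557.
\bibitem{Conrad} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor.\ Synth\`eses 42/43, Soc.\ Math.\ France, 2014.
\bibitem{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Tome I, revised edition, Soc.\ Math.\ France, 2011.
\bibitem{L0} O.~Lorscheid, \emph{Algebraic groups over the field with one element}, arXiv:0907.3824.
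\bibitem{L1} O.~Lorscheid, \emph{The geometry of blueprints. Part I: Algebraic background and scheme theory}, Adv.\ Math.\ 229 (2012), 1804--1846.
\bibitem{L2} O.~Lorscheid, \emph{The geometry of blueprints. Part II: Tits-Weyl models of algebraic groups}, arXiv:1201.1324. All references are to the arXiv text.
\bibitem{L3} O.~Lorscheid, \emph{A blueprinted view on $\Fun$-geometry}, arXiv:1301.0083.
\bibitem{L4} O.~Lorscheid, \emph{$\Fun$ for everyone}, arXiv:1801.05337.
\bibitem{RS} C.~Reutenauer and H.~Straubing, \emph{Inversion of matrices over a commutative semiring}, J.\ Algebra 88 (1984), 350--360.
\bibitem{Serre} J.-P.~Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ.\ Math.\ IH\'ES 34 (1968), 37--52.
\bibitem{Tits} J.~Tits, \emph{Sur les analogues alg\'ebriques des groupes semi-simples complexes}, Colloque d'alg\`ebre sup\'erieure (Bruxelles, 1956), 1957, 261--289.
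\end{thebibliography}
\end{small}

\end{document}
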